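\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\cs}{2^\omega}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Err}{\operatorname{Err}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\dn}[1]{\lVert #1\rVert}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}

\title{Absolute Undecidability Beyond Asymptotic Density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bienvenu, Day and H\"olzl proved that every non-zero Turing degree contains a set that cannot be computed on any set of positive upper density. We determine which other densities can take the place of upper density, within a class that includes upper Banach density and the densities given by effective summability methods. The theorem holds for such a density if and only if $\N$ can be split into finitely many sets of arbitrarily small density. In that case one truth-table functional works for all non-computable sets, even against algorithms that err on a set of density zero. For upper Banach density we also give an explicit erasure code with optimal list size.
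\end{abstract}

\section{Introduction}

Suppose that a set $A$ is not computable. Can its information be rearranged so that no algorithm decides a large part of it? Say that $B\in\cs$ \emph{extends} a partial function $\phi$ if $B(x)=\phi(x)$ for all $x\in\dom(\phi)$. We are asking for a set $B\equiv_T A$ that extends no partial computable function with a large domain. If large means infinite, then $B$ is to be bi-immune, and this cannot always be arranged.

\begin{theorem}[Jockusch \cite{Jockusch}]\label{thm:jockusch}
Some non-zero Turing degree contains no bi-immune set.
\end{theorem}

If large means of positive upper density, then $B$ is to be \emph{absolutely undecidable} in the sense of Myasnikov and Rybalov \cite{MR}. Here the answer is the opposite one. The following result settled a question of Downey, Jockusch and Schupp \cite{DJS}; see \cite{JS} for a survey.

\begin{theorem}[Bienvenu, Day and H\"olzl \cite{BDH}]\label{thm:bdh}
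There is a tt-functional that maps each non-computable set to an absolutely undecidable set of the same truth-table degree.
\end{theorem}

So the domains in question can be made to have $o(n)$ elements below $n$. It is also shown in \cite{BDH} that no computable $h\in o(n)$ can replace $n$ in this bound. However, counting elements in initial segments is only one way to measure a set. For example, an absolutely undecidable set may be computable on a union of longer and longer intervals. Such a union is large for the \emph{upper Banach density}
\[
\beta(D)=\limsup_{n\to\infty}\ \sup_{t}\frac{|D\cap[t,t+n)|}{n}.
\]

\begin{question}\label{q:main}
For which notions of density does Theorem~\ref{thm:bdh} hold?
\end{question}

We need some definitions to make this precise. By a \emph{submeasure} we mean a monotone, subadditive function $\mu$ from the subsets of $\N$ to $[0,\infty]$ such that $\mu(\emptyset)=0$ and $\mu(D)$ is the supremum of $\mu(E)$ over the finite sets $E\subseteq D$.

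\begin{definition}
A \emph{computable density} is a function $\dn{D}=\limsup_n\mu_n(D)$, where the $\mu_n$ are submeasures and, for finite $E$, $\mu_n(E)$ is a rational number computable from $n$ and $E$. It is \emph{local} if the $\mu_n$ can be chosen to satisfy two further conditions.
\begin{enumerate}[(L1)]
\item From $j$ and a finite set $E$ one can compute a number $k$ such that $\mu_n(E)\le 2^{-j}$ for all $n\ge k$.
\item There are a constant $d$ and partitions $\CC_0,\CC_1,\ldots$ of $\N$, each refining the next, such that $\mu_n(D)\le d\sup_{C\in\CC_n}\mu_n(D\cap C)$ for all $n$ and $D$. For each $n$ the cells of $\CC_n$ have bounded finite size, and the cell containing $x$ is computable, as a finite set, from $n$ and $x$.
\end{enumerate}
\end{definition}

Condition (L2) holds whenever there is a computable $f\ge1$ such that $\mu_n(D)$ is the supremum of $\mu_n(D\cap J)$ over the intervals $J$ of length $f(n)$. Indeed, we can take $d=2$ and let $\CC_n$ consist of the consecutive intervals of length $f(0)\cdots f(n)$. Thus upper density, upper logarithmic density and upper Banach density are local. So is $\limsup_n\sum_{x\in D}a_{nx}$, for any non-negative rational matrix whose rows are finite and computably given and whose columns tend effectively to $0$.

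\begin{definition}
A set $B$ is \emph{absolutely undecidable for $\dn{\cdot}$} if $\dn{\dom(\phi)}=0$ for every partial computable $\phi$ that $B$ extends. It is \emph{robustly undecidable for $\dn{\cdot}$} if the same is true of every partial computable $\phi\colon\N\to\{0,1\}$ whose set of errors $\{x\in\dom(\phi)\mid \phi(x)\ne B(x)\}$ has density $0$.
\end{definition}

Algorithms that may both diverge and err are those of dense computability \cite{AHJ}. The next notion is a standard one in the theory of submeasures; see \cite{DL}.

\begin{definition}
A density is \emph{nonatomic} if for every $\eps>0$ there is a partition of $\N$ into finitely many sets of density less than $\eps$. Otherwise it is \emph{atomic}.
\end{definition}

No effectivity is required of these partitions. Our main result answers Question~\ref{q:main} for all local densities.

\begin{theorem}\label{thm:main}
For a local computable density $\dn{\cdot}$, the following are equivalent.
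\begin{enumerate}[(i)]
\item Every non-zero Turing degree contains a set that is absolutely undecidable for $\dn{\cdot}$.
\item There is a tt-functional $\Phi$ such that, for every non-computable $A$, we have $\Phi^A\equiv_{tt}A$ and $\Phi^A$ is robustly undecidable for $\dn{\cdot}$.
\item The density $\dn{\cdot}$ is nonatomic.
\end{enumerate}
\end{theorem}

Residue classes show that upper density and upper Banach density are nonatomic, so we obtain Theorem~\ref{thm:bdh} and its strengthening to Banach density. The density that is $1$ on infinite sets and $0$ on finite sets is local and atomic, so we also obtain Theorem~\ref{thm:jockusch}.

Clearly (ii) implies (i). Section~\ref{sec:code} treats Banach density by an explicit code, and Section~\ref{sec:positive} proves that (iii) implies (ii) in general. In Section~\ref{sec:negative} we prove that (i) implies (iii), even without locality, and we show that neither (L1) nor (L2) can be omitted from the theorem. Section~\ref{sec:apps} gives two applications. Theorem~\ref{thm:bdh} holds uniformly along all translates of a computable sequence of finite patterns, provided that the $n$-th pattern has $\Omega(\log n)$ points, and this threshold is exact. It also holds for Banach density in every infinite finitely generated amenable group with solvable word problem.

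Apart from \cite{BDH}, the closest work we know of is set-theoretic. Chodounsk\'y, Guzm\'an and Hru\v{s}\'ak \cite{CGH} ask for which ideals the positive sets of the ground model remain a reaping family after Sacks forcing. They show that this is so for $F_\sigma$ ideals and several others, but not for the ideal of sets of density zero. Banach densities have been used in the study of generic word problems by Carnevale and Cavaleri \cite{CC}.

\section{Coding Theory and Banach Density}\label{sec:code}

The proof of Theorem~\ref{thm:bdh} concatenates the Walsh--Hadamard codewords of the prefixes of $A$. A restriction of the result to a set of upper density greater than $\delta$ leaves at most $2/\delta$ candidates for $A$. A different arrangement of the same code handles Banach density and shortens the list exponentially.

\begin{theorem}\label{thm:banach}
There is a tt-functional $\Psi$, with $\Psi^X\equiv_{tt}X$ for all $X$, that has the following property. If $g$ is any partial function with $\beta(\dom(g))\ge\delta>0$, then $\Psi^X$ extends $g$ for at most $1+\log_2(1/\delta)$ sequences $X$. Each such $X$ is computable from any enumeration of the graph of $g$.
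\end{theorem}

\begin{proof}
List the binary strings effectively as $\sigma_0,\sigma_1,\ldots$. For $x=\sum_i x_i2^i$ written in binary, put
\[
\Psi^X(x)=\sum_{i\,:\,\sigma_i\prec X}x_i \pmod 2 .
\]
Since $\Psi^X(2^i)=1$ exactly when $\sigma_i\prec X$, we have $\Psi^X\equiv_{tt}X$.

Let $X_1,\ldots,X_L$ be distinct. For each $l$ choose $i_l$ such that $\sigma_{i_l}$ is a prefix of $X_l$ and of none of the others, and let $k>\max_l i_l$. On an interval $[t2^k,(t+1)2^k)$, the vector $(\Psi^{X_1}(x),\ldots,\Psi^{X_L}(x))$ is an affine function of $x_0,\ldots,x_{k-1}$ over $\mathbb F_2$. This function is onto, because flipping $x_{i_l}$ changes only the $l$-th coordinate. Hence the $L$ sequences agree on a fraction exactly $2^{1-L}$ of each such interval, and their set of agreement has upper Banach density $2^{1-L}$. If they all extend $g$, then $\delta\le2^{1-L}$.

Finally, relative to an enumeration of the graph of $g$, the sequences $X$ in question form a finite $\Pi^0_1$ class. So each of them is computable from that enumeration.
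\end{proof}

The sequences $\Psi^X$ are generalized Morse sequences in the sense of Keane \cite{Keane}, and passing from $X$ to its set of prefixes is the familiar construction of an almost disjoint family. Lists of order $\log(1/\delta)$ are known to be optimal for finite binary erasure codes \cite{Guruswami}.

In our setting the bound is exact whenever $\delta$ is not a power of $2$, for any encoding and even for ordinary upper density. To see this, suppose that $2^{1-L}>\delta$ and consider the encodings of $m$ distinct sequences. At each position, the proportion of $L$-element subfamilies that agree is at least $2^{1-L}-o(1)$ as $m\to\infty$. Averaging over positions shows that, for large $m$, some $L$ of the encodings agree on a set of upper density greater than $\delta$.

For a general nonatomic density we are given only partitions into small sets, with no control over how these partitions interact. We will therefore not try to build an erasure code. Our functional will watch the partial computable functions and respond to them.

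Consider one such function $\phi$, and the $\Pi^0_1$ class of those $X$ whose image extends $\phi$. If this class has a non-computable member, then it is infinite. We can then find, in the limit, $L$ incompatible strings that all have extensions in the class. We give these strings $L$ words that agree, all together, only on a small set. The domain of $\phi$ must lie in that set. Thus we need only a finite family of words at a time, and we need no bound on the agreement of its proper subfamilies. The idea of forcing an opponent to discard one of a fixed number of candidates is familiar from the theory of bounded queries; see \cite{Kummer}.

The difficulty is that infinitely many strategies act on the same positions. We add their words modulo $2$, so each strategy sees the others as noise. We will arrange that, from the point of view of any one $\mu_n$, the noise made by later strategies has three parts. One part is supported on a small set, one is constant on the cells of $\CC_n$, and the last comes from a single partition. Each strategy will use two partitions of its own, which is enough to defeat this last part.

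\section{Every nonatomic local density admits a coding}\label{sec:positive}

In this section $\dn{\cdot}$ is a nonatomic local computable density, and $\mu_n$, $\CC_n$ and $d$ are as in its definition. We write $[m]$ for $\{1,\ldots,m\}$. We begin by cutting $\N$ into finite blocks, on each of which only finitely many $\mu_n$ matter.

\begin{lemma}\label{lem:blocks}
There are a computable partition of $\N$ into non-empty finite sets $I_0,I_1,\ldots$ and a computable sequence $n_0<n_1<\cdots$ with the following property. Suppose that $D$, $\gamma$, $j_0$ and $k$ satisfy
\[
\mu_n(D\cap I_j\cap C)\le\gamma\qquad\text{whenever } j\ge j_0,\ \ k\le n<n_{j+1}\text{ and }C\in\CC_n .
\]
Then $\dn{D}\le2d\gamma$.
\end{lemma}

\begin{proof}
Let $U_0=\emptyset$. Given the finite set $U_j$, use (L1) to compute $n_j$, larger than the earlier terms, such that $\mu_n(U_j)\le2^{-j}$ for all $n\ge n_j$. Let $U_{j+1}$ be the union of the cells of $\CC_{n_j}$ that meet $U_j$ or contain the least number outside $U_j$. Put $I_j=U_{j+1}\setminus U_j$.

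Suppose that $n_i\le n<n_{i+1}$, where $i\ge j_0$ and $n\ge k$, and let $C\in\CC_n$. For $j\ge i+2$ the set $U_j$ is a union of cells of $\CC_n$. So $C$ is contained either in $U_{i+2}=U_i\cup I_i\cup I_{i+1}$ or in a single $I_j$ with $j\ge i+2$. The hypothesis applies to all these blocks, so $\mu_n(D\cap C)\le2^{-i}+2\gamma$. By (L2), $\mu_n(D)\le d(2^{-i}+2\gamma)$. Now let $n\to\infty$.
\end{proof}

Let $N\in\N$ and let $\eps>0$ be rational. An \emph{$(N,\eps)$-colouring of $I_j$ with $m$ colours} is a map $c\colon I_j\to[m]$ such that
\begin{itemize}
\item $c$ is constant on $I_j\cap C$ for each $C\in\CC_N$, and
\item $\mu_n(c^{-1}(u))\le\eps$ whenever $u\in[m]$ and $m\le n<n_{j+1}$.
\end{itemize}
Let $m(j,N,\eps)$ be the least $m\ge1$ for which each of $I_0,\ldots,I_j$ has such a colouring. The second requirement is vacuous when $m\ge n_{j+1}$, so this number exists. It is computable by finite search, and it is non-decreasing in $j$.

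\begin{lemma}\label{lem:stable}
For fixed $N$ and $\eps$, the sequence $m(j,N,\eps)$ is eventually constant.
\end{lemma}

\begin{proof}
Let $b$ bound the size of the cells of $\CC_N$. Partition $\N$ into sets $D_1,\ldots,D_M$ of density less than $\eps/b$, and choose $k$ such that $\mu_n(D_i)\le\eps/b$ for all $i$ and all $n\ge k$. Colour each $x$ by the set of those $i$ for which $D_i$ meets the cell of $\CC_N$ containing $x$. This colouring is constant on cells, and each colour class is covered by at most $b$ of the $D_i$. Restricting it to the blocks shows that $m(j,N,\eps)\le\max(2^M,k)$ for all $j$.
\end{proof}

We now define the words to be used on the block $I_j$. By recursion on $r$, put
\[
N_r=m_0+\cdots+m_{r-1},\qquad
\eps_r=\frac{2^{-r}}{m_0\cdots m_{r-1}},\qquad
m_r=m(j,N_r,\eps_r),
\]
starting with $N_0=0$ and $\eps_0=1$. Let $c_r$ be the lexicographically first $(N_r,\eps_r)$-colouring of $I_j$ with $m_r$ colours. All of these depend computably on $j$, which we suppress from the notation. By Lemma~\ref{lem:stable} and induction on $r$, each of $N_r$, $\eps_r$ and $m_r$ is eventually constant as $j\to\infty$.

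A \emph{label} for $I_j$ is a sequence $a=(a_0,\ldots,a_{2j-1})$ with $a_r\in[m_r]$. Its \emph{word} is the function
\[
w_a(x)=\sum_{r<2j}\mathbf 1[c_r(x)=a_r]\pmod 2\qquad(x\in I_j).
\]
The following proposition is the combinatorial heart of the proof. It shows that control over two consecutive entries of the labels suffices, whatever the other entries are.

\begin{proposition}\label{prop:key}
Let $r+1<2j$. Suppose that for each $p\in[m_r]\times[m_{r+1}]$ we are given a label $a(p)$ with $(a_r(p),a_{r+1}(p))=p$. Let $G$ be the set of $x\in I_j$ at which all the words $w_{a(p)}$ agree. Then
\[
\mu_n(G\cap C)\le10\cdot2^{-r}\qquad\text{whenever }\max(m_r,m_{r+1})\le n<n_{j+1}\text{ and }C\in\CC_n .
\]
\end{proposition}

\begin{proof}
Fix $n$ and $C$. Let $t$ be least such that $r+2\le t<2j$ and $m_t>n$. If there is none, let $t=2j$, and in this proof take $c_t$ and all the $a_t(p)$ to be constantly $1$.

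For $r+2\le q<t$ we have $m_q\le n$, so each colour class of $c_q$ has $\mu_n$-value at most $\eps_q$. Let $H$ be the set of $x\in I_j$ such that $c_q(x)=a_q(p)$ for some such $q$ and some $p$. Since $\eps_{q+1}\le\eps_q/2$,
\begin{equation}\label{eq:H}
\mu_n(H)\le m_rm_{r+1}\sum_{q\ge r+2}\eps_q\le2m_rm_{r+1}\eps_{r+2}=\eps_r/2\le2^{-r}.
\end{equation}
For $t<q<2j$ we have $N_q\ge m_t>n$, so $c_q$ is constant on $I_j\cap C$.

Divide $(G\cap C)\setminus H$ into classes according to the values of $c_0,\ldots,c_{r-1}$ and the common value of the words. There are at most $2m_0\cdots m_{r-1}$ classes. Let $K$ be one of them. Each word $w_{a(p)}$ is constant on $K$, and so is each of its summands, except possibly those with index $r$, $r+1$ or $t$. Therefore, for every $p=(u,v)$, the function
\begin{equation}\label{eq:three}
\mathbf 1[c_r(x)=u]+\mathbf 1[c_{r+1}(x)=v]+\mathbf 1[c_t(x)=a_t(p)]\pmod2
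\end{equation}
is constant on $K$.

We claim that $K$ does not contain four points $x_1,\ldots,x_4$ such that the colours $u_i=c_r(x_i)$ are pairwise distinct and the colours $v_i=c_{r+1}(x_i)$ are pairwise distinct. Suppose that it does, and take $p=(u_1,v_2)$. The first two terms of \eqref{eq:three} sum to $1$ at $x_1,x_2$ and to $0$ at $x_3,x_4$. So the third term is $1$ at both points of one of these two pairs, and these two points have the same $c_t$-colour. After renumbering, $c_t(x_1)=c_t(x_2)$. Now take $p=(u_1,v_3)$. The first two terms sum to $1$ at $x_1$ and to $0$ at $x_2$, while the third term is the same at both. This contradiction proves the claim.

Choose a maximal subset of $K$ on which both $c_r$ and $c_{r+1}$ are injective. It has at most three points, and every point of $K$ shares its $c_r$-colour or its $c_{r+1}$-colour with one of them. Hence $\mu_n(K)\le3\eps_r+3\eps_{r+1}\le\frac92\eps_r$. The classes together contribute at most $9m_0\cdots m_{r-1}\eps_r=9\cdot2^{-r}$. Adding \eqref{eq:H} gives the result.
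\end{proof}

We can now build the functional.

\begin{proof}[Proof that (iii) implies (ii) in Theorem~\ref{thm:main}]
Let $(\phi_e)$ enumerate the partial computable $\{0,1\}$-valued functions, and let $\phi_{e,j}$ be the part of $\phi_e$ computed in $j$ steps. Fix a computable function $s\mapsto e(s)$ that takes every value infinitely often. Fix also an effective list of all tuples $(k,\tau_1,\ldots,\tau_L)$, where $k,L\in\N$ and the $\tau_l$ are pairwise incompatible strings. We write $[\tau]$ for the set of sequences extending $\tau$, and we put $z_j=\min I_j$.

\emph{Construction.} At stage $j$ we define $\Phi^X$ on $I_j$, for all $X$, by truth tables. Since $\Phi^X$ is already defined on the earlier blocks, we may put
\begin{align*}
\Err_{e,j}(X)&=\{x\in I_0\cup\cdots\cup I_{j-1}\mid \phi_{e,j}(x)\!\downarrow\ \ne\Phi^X(x)\},\\
Q_j(e,k,\eta)&=\{X\mid \mu_n(\Err_{e,j}(X))\le\eta\text{ whenever }k\le n\le j\}.
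\end{align*}
For rational $\eta>0$, the set $Q_j(e,k,\eta)$ is clopen and we can compute it.

Strategies $s=0,\ldots,j-1$ act as follows, using the parameters of the block $I_j$. Strategy $s$ puts $L=m_{2s}m_{2s+1}$ and $\eta=2^{-s}/L$. It selects the first tuple $(k,\tau_1,\ldots,\tau_L)$ with this value of $L$ such that every $[\tau_l]$ meets $Q_j(e(s),k,\eta)$. There is one, because this set is all of $\cs$ when $k>j$. Reindex the selected strings as $\tau_p$, with $p$ running through $[m_{2s}]\times[m_{2s+1}]$ in lexicographic order. Given $X$, the strategy sets $(a_{2s},a_{2s+1})=p$ if $\tau_p\prec X$, and $(a_{2s},a_{2s+1})=(1,1)$ if $X$ extends none of these strings.

Together the strategies assign a label $a$ to $X$, using finitely many bits of $X$. We define
\[
\Phi^X(z_j)=X(j),\qquad \Phi^X(x)=w_a(x)\quad\text{for }x\in I_j\setminus\{z_j\}.
\]

\emph{Verification.} The functional $\Phi$ is a tt-functional, and the positions $z_j$ show that $\Phi^X\equiv_{tt}X$. The set $Z=\{z_j\mid j\in\N\}$ has density $0$. Indeed, for each $\eps>0$, nonatomicity gives a $k$ such that $\mu_n(\{x\})\le\eps$ for all $x$ and all $n\ge k$. Lemma~\ref{lem:blocks} then gives $\dn{Z}\le2d\eps$.

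The sets $\Err_{e,j}(X)$ increase with $j$, and their union is the set $\Err_e(X)$ of all errors of $\phi_e$ against $\Phi^X$. So the sets $Q_j(e,k,\eta)$ decrease to the $\Pi^0_1$ class
\[
Q(e,k,\eta)=\{X\mid \mu_n(\Err_e(X))\le\eta\text{ for all }n\ge k\}.
\]

Let $A$ be non-computable and suppose that $\dn{\Err_e(A)}=0$. Take any $s$ with $e(s)=e$. From some stage on, $m_{2s}$ and $m_{2s+1}$ are constant, and hence so are the numbers $L$ and $\eta$ of strategy $s$. We use these final values. For some $k$ we have $A\in Q(e,k,\eta)$. This class is infinite, since all members of a finite $\Pi^0_1$ class are computable.

There is therefore a first tuple $(k',\tau_1,\ldots,\tau_L)$ such that every $[\tau_l]$ meets $Q(e,k',\eta)$. By compactness, each earlier tuple with $L$ strings eventually fails the test of strategy $s$ at all stages. So the strategy selects this tuple at all large stages. For each $p\in[m_{2s}]\times[m_{2s+1}]$, choose $X_p\in[\tau_p]\cap Q(e,k',\eta)$.

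Let $G$ be the set of positions at which all the $\Phi^{X_p}$ agree. At all large stages the label of $X_p$ has $(a_{2s},a_{2s+1})=p$. Proposition~\ref{prop:key} with $r=2s$, together with Lemma~\ref{lem:blocks}, gives $\dn{G\setminus Z}\le20d\cdot4^{-s}$. A point of $\dom(\phi_e)$ that lies in none of the sets $\Err_e(X_p)$ belongs to $G$. Hence
\[
\dn{\dom(\phi_e)}\le\dn{G\setminus Z}+\dn{Z}+\sum_p\dn{\Err_e(X_p)}\le20d\cdot4^{-s}+2^{-s}.
\]
This holds for arbitrarily large $s$, so $\dn{\dom(\phi_e)}=0$.
\end{proof}

Unlike Theorem~\ref{thm:banach}, this argument says nothing about non-computable restrictions of $\Phi^A$. The functional depends on the list of algorithms that it has to defeat.

\section{Atomic and non-local densities}\label{sec:negative}

We now show that nonatomicity is necessary. The same forcing deals with a classical density that is nonatomic but not local. The \emph{upper Buck density} \cite{Buck} is $\lim_n\mu_n(D)$, where $\mu_n(D)$ is the proportion of residue classes modulo $n!$ that meet $D\setminus[0,n)$. It is computable and satisfies (L1), and residue classes show that it is nonatomic.

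\begin{theorem}\label{thm:negative}
There is a non-computable set $X$ with the following property. Let $\dn{\cdot}$ be any atomic computable density, or the upper Buck density. Then for every $Y\le_TX$, either $Y$ or its complement has a c.e.\ subset $W$ with $\dn{W}>0$.
\end{theorem}

In particular, (i) implies (iii) in Theorem~\ref{thm:main}, and (L2) cannot be omitted there. We also recover the tightness theorem of \cite{BDH}, since $\limsup_n|D\cap[0,n)|/h(n)$ is atomic for every computable positive integer-valued $h\in o(n)$.

Following \cite{Jockusch} and \cite[Section 4]{BDH}, we force with computable perfect trees, that is, non-empty computable trees $T\subseteq2^{<\omega}$ in which every node has incompatible extensions. We write $[T]$ for the set of paths of $T$. We use two standard facts, which go back to Miller and Martin \cite{MM}. Given a computable sequence, every such tree has a computable perfect subtree that omits it. Given a Turing functional $\Gamma$, every such tree has a computable perfect subtree on which $\Gamma$ is total either for all paths or for none.

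Fix a computable perfect tree $T$, a functional $\Gamma$ that is total on $[T]$, and a computable density $\dn{\cdot}=\limsup_n\mu_n$. For $\sigma\in T$, $b\in\{0,1\}$ and a rational $\delta>0$, consider the following condition.
\begin{quote}
$(\ast)$ For every $k$ and all $\sigma_1,\ldots,\sigma_l\in T$ extending $\sigma$, there are $n\ge k$, a finite set $E$ with $\mu_n(E)>\delta$, and nodes $\tau_i\succeq\sigma_i$ of $T$, such that $\Gamma^{\tau_i}(x)\!\downarrow\,=b$ for all $i\le l$ and all $x\in E$.
\end{quote}
The next lemma is a version of the subtree construction in \cite{BDH}.

\begin{lemma}\label{lem:fusion}
If $(\ast)$ holds, then there are a computable perfect tree $T'\subseteq T$ and a c.e.\ set $W$ with $\dn{W}\ge\delta$ such that $\Gamma^X(x)=b$ for all $X\in[T']$ and all $x\in W$.
\end{lemma}

\begin{proof}
We define a computable map $f\colon2^{<\omega}\to T$, sending the empty string to $\sigma$. Suppose that $f(\xi)$ is defined for all $\xi$ of length $k$. Search for $n$, $E$ and extensions $\tau_\xi\succeq f(\xi)$ as in $(\ast)$. Enumerate $E$ into $W$, and let $f(\xi0)$ and $f(\xi1)$ be incompatible extensions of $\tau_\xi$ in $T$.

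Let $T'$ consist of the prefixes of the values of $f$. It is perfect, and it is computable because $|f(\xi)|\ge|\xi|$. For each $k$, every path of $T'$ extends some $\tau_\xi$ with $|\xi|=k$, so its image is constantly $b$ on $W$. Finally, $\mu_n(W)>\delta$ for infinitely many $n$.
\end{proof}

We find suitable $\sigma$ and $b$ by means of ultrafilters. These are used only to show that the searches above terminate.

\begin{lemma}\label{lem:ultra}
For every ultrafilter $\UU$ on $\N$ there are $\sigma\in T$ and $b\in\{0,1\}$ with the following property. For all $\sigma_1,\ldots,\sigma_l\in T$ extending $\sigma$, there are paths $X_i\succ\sigma_i$ of $T$ such that $\{x\mid\Gamma^{X_1}(x)=\cdots=\Gamma^{X_l}(x)=b\}\in\UU$.
\end{lemma}

\begin{proof}
Call $X\in[T]$ a $b$-path if $\{x\mid\Gamma^X(x)=b\}\in\UU$. Every path is a $0$-path or a $1$-path. If every node lies on a $1$-path, let $\sigma$ be empty and let $b=1$. Otherwise let $\sigma$ lie on no $1$-path and let $b=0$. In both cases every node above $\sigma$ lies on a $b$-path. The lemma follows because $\UU$ is closed under finite intersections.
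\end{proof}

\begin{lemma}\label{lem:star}
If $\dn{\cdot}$ is atomic or is the upper Buck density, then $(\ast)$ holds for some $\sigma$, $b$ and $\delta$.
\end{lemma}

\begin{proof}
Suppose first that $\dn{\cdot}$ is atomic. There is a rational $\delta>0$ such that $\N$ is not a finite union of sets of density at most $\delta$. The complements of these sets extend to an ultrafilter $\UU$, all of whose members have density greater than $\delta$. Take $\sigma$ and $b$ from Lemma~\ref{lem:ultra}. Given $k$ and $\sigma_1,\ldots,\sigma_l$, that lemma supplies paths $X_i$ whose images are all $b$ on a set $D\in\UU$. There are $n\ge k$ and a finite $E\subseteq D$ with $\mu_n(E)>\delta$. Sufficiently long prefixes of the $X_i$ now witness $(\ast)$.

Next consider the Buck density. For each profinite integer $y$, choose a non-principal ultrafilter $\UU_y$ that contains $\{x\mid x\equiv y\bmod n!\}$ for every $n$. Lemma~\ref{lem:ultra} assigns a pair $(\sigma,b)$ to each $y$. There are only countably many pairs, so one of them is assigned to all $y$ in a set $S$ whose outer Haar measure exceeds some rational $\delta>0$.

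Given $k$ and $\sigma_1,\ldots,\sigma_l$ extending $\sigma$, let $n=k$. The set $S$ meets more than $\delta n!$ residue classes modulo $n!$, and we treat these one at a time. Choose $y\in S$ in the current class. The current strings lie on paths whose images are all $b$ on a member of $\UU_y$. That member contains some $x\ge n$ in the current class. Put $x$ into $E$, and extend the strings along these paths until their computations at $x$ converge. The new strings still extend $\sigma$, so we can go on to the next class. At the end, $\mu_n(E)>\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:negative}]
There are only countably many computable sequences, functionals and computable densities. Build a descending sequence of computable perfect trees as follows. Omit each computable sequence at some step. For each functional $\Gamma$ and each density in the statement, at some step make $\Gamma$ total on all paths or on none. In the former case, pass to the subtree given by Lemmas~\ref{lem:star} and~\ref{lem:fusion}. By compactness the trees have a common path $X$, and this path is as required.
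\end{proof}

The effectivity in (L1) is needed as well. For each $p=\langle e,i\rangle$, wait until the c.e.\ set $W_e$ has $p+1$ elements, and then output a set of $p+1$ of them. This produces a computable sequence of finite sets $F_0,F_1,\ldots$ of pairwise different sizes. Let $\mu_n(D)=|D\cap F_n|/|F_n|$. Then (L2) holds, and $\mu_n(E)\to0$ for every finite $E$. The density is nonatomic: by Hoeffding's inequality and the Borel--Cantelli lemma, the classes of a random colouring with $M$ colours almost surely have density $1/M$. However, every infinite c.e.\ set contains infinitely many $F_n$ and so has density $1$. Absolute undecidability for this density is therefore bi-immunity, and (i) fails by Theorem~\ref{thm:jockusch}.

\section{Patterns and amenable groups}\label{sec:apps}

Theorem~\ref{thm:main} turns Question~\ref{q:main} into a colouring problem, which we now solve in two settings. First, for a computable sequence $P=(P_n)$ of non-empty finite subsets of $\N$, let
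\[
\dn{D}_P=\limsup_{n\to\infty}\ \sup_t\frac{|D\cap(t+P_n)|}{|P_n|}.
\]

\begin{corollary}\label{cor:patterns}
Let $\ell\colon\N\to\N\setminus\{0\}$ be computable, non-decreasing and unbounded. Statements (i) and (ii) of Theorem~\ref{thm:main} hold for all densities $\dn{\cdot}_P$ with $|P_n|\ge\ell(n)$ if and only if $\liminf_n\ell(n)/\log n>0$.
\end{corollary}

\begin{proof}
These densities are computable and local, so we need only decide whether they are all nonatomic.

Suppose that $\liminf_n\ell(n)/\log n>0$. Then there is a $K\ge1$ such that, for every $k$, at most $K^k$ of the $P_n$ have size $k$. Fix $\eps>0$ and colour $\N$ independently and uniformly with $M$ colours. For each translate $F=t+P_n$ of size $k\ge2/\eps$, let $B_F$ be the event that some colour occurs more than $\eps k$ times on $F$. Then
\[
\Pr(B_F)\le M2^kM^{-\eps k}\le(2M^{-\eps/2})^k.
\]
We use the Lov\'asz local lemma \cite[Lemma 5.1.1]{AS}. It says that any finitely many of these events can be avoided if there are numbers $y_F\in[0,1)$ with $\Pr(B_F)\le y_F\prod_{F'}(1-y_{F'})$, where $F'$ ranges over the other translates that meet $F$.

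Put $y_F=(8K)^{-|F|}$. Each point lies in at most $iK^i$ translates of size $i$, so the product is at least $(1-\sum_{i\ge1}i8^{-i})^k\ge2^{-k}$. The condition therefore holds once $2M^{-\eps/2}\le1/(16K)$. By compactness some colouring avoids all the events, and its classes have density at most $\eps$.

Now suppose that $\liminf_n\ell(n)/\log n=0$. We define $P$ in stages $M=1,2,\ldots$. At stage $M$, let $u$ be the first unused index. Find $v>2u$ such that $k=\ell(v)$ satisfies $2^{Mk}\le v/2$. Let $P_u,\ldots,P_v$ list all the $k$-element subsets of $[0,Mk)$, with repetitions as needed. Then $|P_n|\ge\ell(n)$ for all $n$. If $\N$ is partitioned into at most $M$ sets, one of them contains a pattern listed at stage $M$. So every finite partition has a piece of density $1$, and $\dn{\cdot}_P$ is atomic.
\end{proof}

For example, every non-zero truth-table degree contains a set on which each correct partial algorithm answers at only $o(k)$ points of every arithmetic progression of length $k$ and difference at most $2^k$. One can require the same for all translates of the first $k$ squares and of the first $k$ primes.

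Our second setting is a countable amenable group $G$. The upper Banach density of $D\subseteq G$ is $\inf_F\sup_{g\in G}|D\cap Fg|/|F|$, where $F$ ranges over the non-empty finite subsets of $G$.

\begin{corollary}\label{cor:groups}
Let $G$ be an infinite finitely generated amenable group with solvable word problem. Every non-zero truth-table degree contains a subset of $G$ that extends no partial computable function whose domain has positive upper Banach density.
\end{corollary}

\begin{proof}
Identify $G$ with $\N$ by a computable enumeration without repetitions, and use a right-invariant word metric. We construct nested computable partitions $\CC_n$ whose cells have at least $n$ elements and diameter at most a computable bound $\Delta_n$. Let $\CC_0$ consist of the singletons.

Given $\CC_n$, put $R=2(\Delta_n+n+1)$. Going greedily through the enumeration, we obtain a computable maximal set $S$ of points at pairwise distances greater than $R$. Assign each cell of $\CC_n$ to the point of $S$ nearest to its first element, breaking ties by the enumeration. Merge the cells assigned to the same point to form $\CC_{n+1}$. The new cell of $g\in S$ lies within distance $R+\Delta_n$ of $g$. It contains the ball of radius $n+1$ about $g$, which has more than $n+1$ elements.

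Put $\mu_n(D)=\sup_{C\in\CC_n}|D\cap C|/|C|$. This defines a local computable density. It is nonatomic, because splitting each cell of $\CC_M$ into $M$ nearly equal parts gives $M$ sets with $\mu_n\le2/M$ for all $n\ge M$.

Let $B$ be the ball of radius $\Delta_n$ about the identity. The cells of $\CC_n$ that meet $Fg$ lie in $BFg$, so $|D\cap Fg|\le\mu_n(D)\,|BF|$. By amenability, $|BF|/|F|$ can be made arbitrarily close to $1$. Hence the upper Banach density of $D$ is at most $\mu_n(D)$ for every $n$, and the result follows from Theorem~\ref{thm:main}.
\end{proof}

For computable densities that are not local, Theorem~\ref{thm:negative} shows that nonatomicity is necessary and is not sufficient. We do not know an exact criterion in that generality.

\end{document}
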